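\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cT{\mathcal{T}}
\newcommand\one{\mathbf{1}}
\newcommand\be{\mathbf{e}}
\newcommand\cost{\operatorname{cost}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Optimal colour bias of Hamilton cycles in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamilton cycle in an $r$-edge-coloured graph on $n$ vertices has colour bias $t$ if its most frequent colour appears $n/r+t$ times. Chen, Cheng and Yan proved that adding $m$ random edges to a graph of minimum degree $(r+1)n/2r$, where $1\ll m\le n$, typically forces a Hamilton cycle of colour bias $\Omega(m)$ in every $r$-colouring.

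We determine the optimal bias asymptotically throughout this range, and for all $m\gg1$ when $r\le4$. For $m=o(n)$ it is $(1+o(1))\big(\frac{r-1}{2r}\big)^2m$, and we also find its value in the whole window around the critical degree. For every fixed $0<\alpha<(r+1)/2r$ we determine the sharp threshold at which random edges force linear colour bias in graphs of minimum degree $\alpha n$. The proof also gives the sharp threshold for Hamiltonicity in the theorem of Bohman, Frieze and Martin, for every fixed $0<\alpha<1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Colour bias problems ask for a spanning structure of an edge-coloured graph in which one colour is over-represented. Given $r\ge2$ and a graph $G$ on $n$ vertices, let $M_r(G)$ be the largest $t$ such that every $r$-colouring of $E(G)$ admits a Hamilton cycle with at least $t$ edges of one colour, with $M_r(G)=0$ if $G$ is not Hamiltonian. The colour bias forced by $G$ is
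$$h_r(G)=M_r(G)-n/r.$$
Throughout, $G_\alpha$ denotes a graph on $n$ vertices with $\delta(G_\alpha)\ge\alpha n$, and $\beta=1-\alpha$.

Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} (for $r=2$), Freschi, Hyde, Lada and Treglown~\cite{FHLT}, and Gishboliner, Krivelevich and Michaeli~\cite{GKM2} showed that the minimum degree alone forces linear bias exactly when $\alpha>(r+1)/2r$. Chen, Rong and Xu~\cite{CRX} proved a stability version of this result, and the optimal bias above the threshold was found in~\cite{BCL}.

\begin{theorem}[Behague, Chakraborti and Le\'on]\label{thm:BCL}
If $r\ge2$ and $\alpha\ge(r+1)/2r$, then
$$M_r(G_\alpha)\ge\min\Big\{2\alpha-1,\ \frac{2\alpha}r,\ \frac2{r+1}\Big\}\,n-o(n),$$
and this is best possible.
\end{theorem}

The last term is also the correct value for random graphs above the Hamiltonicity threshold~\cite{GKM1}. We are concerned with the \emph{randomly perturbed graph} $G_\alpha\cup G(n,m)$, in which $G_\alpha$ is chosen before the random edges. Bohman, Frieze and Martin~\cite{BFM} proved that for each $\alpha>0$ some $m=O(n)$ makes it Hamiltonian with high probability. Colour bias in this model was first studied in~\cite{CCY}.

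\begin{theorem}[Chen, Cheng and Yan]\label{thm:CCY}
Let $r\ge2$. With high probability:
\begin{itemize}
\item[$(i)$] $h_r\big(G_\alpha\cup G(n,m)\big)=\Omega(n)$, if $\alpha>0$ and $m\ge Cn$ for a large constant $C=C(\alpha,r)$;
\item[$(ii)$] $h_r\big(G_\alpha\cup G(n,m)\big)=\Omega(m)$, if $\alpha=(r+1)/2r$ and $1\ll m\le n$.
\end{itemize}
\end{theorem}

Part $(ii)$ is their main result. Its proof gives the constant $2^{-20}/r$ for small $m/n$, against an upper bound of $2(r-1)$. Our first theorem replaces it by an asymptotic formula.

A \emph{linear forest} is a union of vertex-disjoint paths, and $\ell(F)$ denotes the largest number of edges of a linear forest in $F$. For $d\ge0$ put $\varphi(s)=(1+ds)e^{-ds}$ and $\psi(s)=(1+ds+d^2s^2/2)e^{-ds}$, and let
$$\lambda(d)=\min_{0\le s\le1}\Big\{2-\psi(s)-\psi(\varphi(s))+\frac d2\,\varphi(s)\,\varphi(\varphi(s))\Big\}.$$
By a theorem of Salez~\cite{S}, $\lambda(d)$ is the limit of $\ell\big(G(N,d/N)\big)/N$. It increases from $0$ to $1$, and $\lambda(d)\sim d/2$ as $d\to0$. The \emph{split graph} $S_{n,\delta}$ consists of a clique on $\delta$ vertices completely joined to an independent set of $n-\delta$ vertices. We write $S_\alpha=S_{n,\lceil\alpha n\rceil}$.

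\begin{theorem}\label{thm:critical}
Let $r\ge2$, $\alpha=(r+1)/2r$ and $m\gg1$, and set $L=\beta n\,\lambda(2\beta m/n)$. For every $G_\alpha$, with high probability
$$h_r\big(G_\alpha\cup G(n,m)\big)\ge(1+o(1))\min\Big\{L,\ \frac n{r^2}+\frac Lr,\ \frac{(r-1)n}{r(r+1)}\Big\}.$$
Equality holds for $G_\alpha=S_\alpha$ whenever $m\le3n$, and for all $m$ if $r\le4$. In particular, for $1\ll m\ll n$ the optimal bias is $(1+o(1))\big(\frac{r-1}{2r}\big)^2m$.
\end{theorem}

When $m=o(n)$ we can also move the minimum degree in either direction. The answer is then piecewise linear, with three phases.

\begin{theorem}\label{thm:window}
Let $r\ge2$ and $1\ll m\ll n$, and set $L=\big(\frac{r-1}{2r}\big)^2m$. Let $\delta=(r+1)n/2r-k$ be an integer, where $|k|=o(n)$. For every $n$-vertex graph $G$ with $\delta(G)\ge\delta$, with high probability
$$h_r\big(G\cup G(n,m)\big)\ge\max\Big\{0,\ \frac{2(L-k)}{r+1},\ L-2k\Big\}+o(m+|k|).$$
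Equality holds for $G=S_{n,\delta}$.
\end{theorem}

Both results are governed by one parameter. For a graph $F$ with at most $n$ vertices, let
$$\mu(F)=\mu_{r,n}(F)=\min_{U\subset V(F)}\max\Big\{\frac{2|U|}{r-1},\ n-2|U|+\ell(F[U])\Big\}.$$
Averaging the two terms with weights $r-1$ and $1$ shows that $\mu(F)\ge n/r$. We deduce Theorem~\ref{thm:window} from the following deterministic formula, whose error is less than two edges.

\begin{theorem}\label{thm:formula}
Let $r\ge2$ and $\varepsilon>0$, and let $n$ be sufficiently large. If $\Gamma$ is an $n$-vertex graph with $\delta(\Gamma)\ge(1/2+\varepsilon)n$ and $h_r(\Gamma)\le\varepsilon n/(20r^3)$, then
$$\mu(\Gamma)\le M_r(\Gamma)<\mu(\Gamma)+2.$$
\end{theorem}

For linearly many random edges we have a theorem at every density, including densities below Dirac's threshold. Let $x_0=(1+\sqrt5)/2$ and $d_0=e^{x_0}/x_0=3.116\ldots$.

\begin{theorem}\label{thm:general}
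Fix $r\ge2$, $0<\alpha<1$ and $c>0$. Let $m=(c+o(1))n$, and set
$$d=2\beta c\qquad\text{and}\qquad\sigma=2\alpha-1+\beta\lambda(d).$$
Let $F$ be the subgraph of $G(n,m)$ induced by a fixed set of $\lfloor\beta n\rfloor$ vertices. If $\sigma<0$, then with high probability $S_\alpha\cup G(n,m)$ is not Hamiltonian. If $\sigma>0$, then for every $G_\alpha$, with high probability
\begin{equation}\label{eq:general}
M_r\big(G_\alpha\cup G(n,m)\big)\ge\min\Big\{\E\,\mu(F),\ \frac{(1+\sigma)n}r,\ \frac{2n}{r+1}\Big\}+o(n).
\end{equation}
Equality holds for $G_\alpha=S_\alpha$ if $\alpha\ge(r-1)/(r+1)$, or if $d\le d_0$, or if the minimum is attained by its first or third term.
\end{theorem}

For $\alpha\ge(r+1)/2r$ the first term is $\sigma n+o(n)$; see Section~\ref{sec:critical}. In that range \eqref{eq:general} is the bound of Theorem~\ref{thm:BCL} with $\alpha$ raised to $\alpha+\beta\lambda(d)/2$.

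For smaller $\alpha$ we obtain the optimal constant $C$ in Theorem~\ref{thm:CCY}$(i)$. Bayati, Gamarnik and Tetali~\cite{BGT} proved that the independence number of $G(N,d/N)$, divided by $N$, converges in probability to a constant $\iota(d)$. For $0<\alpha<(r+1)/2r$, define $c_H$ and $c_I$ by
$$\beta\,\lambda(2\beta c_H)=\max\{1-2\alpha,0\}\qquad\text{and}\qquad\beta\,\iota(2\beta c_I)=\frac{r-1}{2r}.$$
Each equation has a unique solution, by Lemma~\ref{lem:functions}.

\begin{corollary}\label{cor:threshold}
Fix $r\ge2$, $0<\alpha<(r+1)/2r$ and $c>0$, and let $m=(c+o(1))n$. The following hold with high probability.
\begin{itemize}
\item[$(i)$] If $c>c_H$, then $G_\alpha\cup G(n,m)$ is Hamiltonian. If $c<c_H$, then $S_\alpha\cup G(n,m)$ is not.
\item[$(ii)$] If $c>\max\{c_H,c_I\}$, then $h_r\big(G_\alpha\cup G(n,m)\big)=\Omega(n)$. If $c<\max\{c_H,c_I\}$, then $h_r\big(S_\alpha\cup G(n,m)\big)\le4$.
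\end{itemize}
\end{corollary}

The sharp threshold in $(i)$ was found for $\alpha=1/2-o(1)$ by Espuny D\'iaz and Razafindravola~\cite{ER}, and for $\alpha=o(1)$ by Ma and Yan~\cite{MY}, who record the case of constant $\alpha$ as open. Part $(i)$ confirms the suggestion in~\cite{ER} that the unbalanced complete bipartite graph, a subgraph of $S_\alpha$, is extremal in this case.

One range is not settled here, namely that in which all three equality conditions of Theorem~\ref{thm:general} fail. Some such condition is needed. Indeed, for $\alpha<(r-1)/(r+1)$ the middle term of \eqref{eq:general} is at most $(1+\alpha)n/r<2n/(r+1)$, whereas the proof of Theorem~\ref{thm:CCY}$(i)$ shows that $M_r/n$ approaches $2/(r+1)$ as $c\to\infty$. We expect, but do not prove, that $S_\alpha$ remains extremal there.

The main work lies in the proof of \eqref{eq:general}. For each colour, linear programming duality bounds the number of edges of that colour in a nearly spanning linear forest by the cost of an integer potential on the vertices. A parity argument shows that the $r$ potentials either have large total cost or single out a set $U$ as in the definition of $\mu$; see Proposition~\ref{prop:structure}. The sets that matter lie essentially inside non-neighbourhoods of vertices of $G_\alpha$. There are only $n$ of these, so a union bound compares $G_\alpha$ with the split graph. An absorbing cycle then turns the linear forest into a Hamilton cycle.

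Section~\ref{sec:upper} contains the colourings that give all our upper bounds. Theorem~\ref{thm:general} and Corollary~\ref{cor:threshold} are proved in Section~\ref{sec:linear}, and Theorems~\ref{thm:formula}, \ref{thm:window} and~\ref{thm:critical} in Section~\ref{sec:near}. The facts we need about sparse random graphs are proved in the appendix.

\section{Upper bounds: colourings of the split graph}\label{sec:upper}

We adapt the extremal colourings of~\cite{BCL,CL,FHLT} to the presence of random edges. We will use repeatedly that a Hamilton cycle $H$ has exactly $n-2|U|+e(H[U])$ edges disjoint from a set $U$.

\begin{lemma}\label{lem:upper1}
Every $n$-vertex graph $\Gamma$ satisfies $M_r(\Gamma)<\mu(\Gamma)+2$. Moreover, $\mu(\Gamma)\le2n/(r+1)+1$, and $\mu(\Gamma)\le\mu(F)$ for every induced subgraph $F$ of $\Gamma$.
\end{lemma}

\begin{proof}
Let $U$ attain $\mu(\Gamma)$, and split it as evenly as possible into $U_1,\dots,U_{r-1}$. Give each edge meeting $U$ the index of a part that it meets, and give all other edges colour $r$. A Hamilton cycle has at most $2\lceil|U|/(r-1)\rceil$ edges of each colour $i<r$. If colour $r$ is used at all, then $U\ne V(\Gamma)$, so the cycle has at most $n-2|U|+\ell(\Gamma[U])$ edges of colour $r$. This proves the first claim. For the second, take any $U$ of size $\lfloor(r-1)n/(r+1)\rfloor$ and use $\ell(\Gamma[U])\le|U|$. The third is immediate.
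\end{proof}

For a graph $F$, let $\tau(F)=\min\{2|Q|+e(F-Q):Q\subset V(F)\}$.

\begin{lemma}\label{lem:upper2}
Let $\Gamma$ have $n$ vertices, and let $F$ be an induced subgraph with $N$ vertices. Then
$$M_r(\Gamma)\le\frac{2(n-N)+\tau(F)}r+2.$$
If $N\le2n/(r+1)$, then the same holds with $\ell(F)$ in place of $\tau(F)$.
\end{lemma}

\begin{proof}
Let $Q$ attain $\tau(F)$. Regard each vertex in $Q$ or outside $F$ as an item of weight $2$, and each edge of $F-Q$ as an item of weight $1$. Assign the items one by one to a colour of least current weight. No colour ends more than $2$ above the average weight. Every edge that is not an item has an endpoint that is, and we give it the colour of such an endpoint. The weight of a colour then bounds its number of edges in any Hamilton cycle.

For the second claim, give all of $F$ colour $r$, with initial weight $\ell(F)$, and distribute the vertices outside $F$ as before. The initial weight is at most the final average, since $(r-1)\ell(F)\le(r-1)N\le2(n-N)$.
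\end{proof}

For vertex sets $X,Y$, not necessarily disjoint, let $e_\Gamma(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(\Gamma)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:random}
In the setting of Theorem~\ref{thm:general}, let $R\sim G(n,m)$ and let $I,I'$ be fixed sets of $N=\lfloor\beta n\rfloor$ vertices. Uniformly in $I$ and $I'$, with probability $1-o(n^{-2})$:
\begin{itemize}
\item[$(i)$] $\ell(R[I])=\lambda(d)N+o(n)$ and $\mu(R[I])=\E\,\mu(F)+o(n)$;
\item[$(ii)$] $n-|X|-|Y|+\frac12e_R(X,Y)\ge\sigma n-o(n)$ for all $X\subset I$ and $Y\subset I'$.
\end{itemize}
Moreover, if $d\le d_0$, then with high probability $\tau(R[I])\le\lambda(d)N+o(n)$.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:general}]
Let $F$ be the random graph induced on the independent set of $S_\alpha$, which has $N=\lfloor\beta n\rfloor$ vertices. Note that $2(n-N)+\lambda(d)N=(1+\sigma)n+o(n)$. A Hamilton cycle has at most $2(n-N)+\ell(F)$ edges, so with high probability there is none if $\sigma<0$.

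By Lemmas~\ref{lem:upper1} and~\ref{lem:random}, the first and third terms of \eqref{eq:general} are upper bounds, up to $o(n)$, for all values of the parameters. By Lemmas~\ref{lem:upper2} and~\ref{lem:random}, so is the second term if $d\le d_0$ or $\beta\le2/(r+1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:window}]
Put $\beta=(r-1)/2r$, let $R\sim G(n,m)$, and let $I$ be a fixed set of $\beta n+k$ vertices. The variable $e(R[I])$ has mean $(1+o(1))L$ and variance at most $m$. The expected number of pairs of adjacent edges in $R$ is $O(m^2/n)=o(m)$. Hence with high probability
\begin{equation}\label{eq:sparse}
R[I]\text{ has }L+o(m)\text{ edges, all but }o(m)\text{ of which are isolated.}
\end{equation}
Take $I$ to be the independent set of $S_{n,\delta}$. Form $U$ by deleting $j$ vertices of $I$, taken from distinct isolated edges for as long as possible. Lemma~\ref{lem:upper1} gives
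$$h_r(S_{n,\delta}\cup R)\le\max\Big\{\frac{2(k-j)}{r-1},\ (L-j)_++2(j-k)\Big\}+o(m),$$
where $x_+=\max\{x,0\}$. Up to rounding, choose $j=0$ if $k\le\beta L$, choose $j=\frac{2rk-(r-1)L}{r+1}$ if $\beta L<k<L$, and choose $j=k$ if $k\ge L$. The maximum is then $L-2k$, $\frac{2(L-k)}{r+1}$ and $0$, respectively.
\end{proof}

\section{Colour bias with linearly many random edges}\label{sec:linear}

In this section we prove \eqref{eq:general}. The first two subsections are deterministic: we attach a potential to each colour, and then describe the families of potentials of small cost. The third builds the absorber, and the last two combine these ingredients.

\subsection{Linear forests and potentials}
Let $\chi$ be an $r$-colouring of a graph $\Gamma$ with vertex set $V$. For a colour $i$ and a \emph{potential} $z\colon V\to\Z$, define
$$\cost_i(z)=\sum_{v\in V}z(v)+\frac12\sum_{uv\in E(\Gamma)}\big(2\cdot\one[\chi(uv)=i]-z(u)-z(v)\big)_+.$$
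Let $\kappa(\Gamma)$ be the largest number of edge-disjoint cycles in $\Gamma$. For a spanning linear forest $J$, let $e_i(J)$ be its number of edges of colour $i$, and let $p(J)$ be its number of paths, counting isolated vertices.

\begin{lemma}\label{lem:duality}
For every colour $i$ and integer $P\ge1$, there are a spanning linear forest $J\subset\Gamma$ and a potential $z\ge-P$ such that
$$e_i(J)-P\cdot p(J)\ge\cost_i(z)-2(P+1)\kappa(\Gamma).$$
\end{lemma}

\begin{proof}
Give each edge the weight $\omega(e)=P+\one[\chi(e)=i]$. The bipartite double cover of $\Gamma$ has an edge $(u,v)$, of weight $\omega(uv)$, for each ordered pair of adjacent vertices. Consider the linear program that maximises total weight over edge values in $[0,1]$ summing to at most $2$ at each vertex of the double cover. Its dual minimises
$$2\sum_v(a_v+b_v)+\sum_{(u,v)}\big(\omega(uv)-a_u-b_v\big)_+$$
over $a,b\ge0$. By total unimodularity both programs have integral optimal solutions. Call the common optimum $2\Lambda$, and put $z(v)=a_v+b_v-P$. Combining the terms $(u,v)$ and $(v,u)$, we get
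$$\Lambda\ge P|V|+\cost_i(z).$$

Averaging the primal solution over the two orientations of each edge gives $x\colon E(\Gamma)\to\{0,\frac12,1\}$, with sum at most $2$ at each vertex and $\sum_e\omega(e)x(e)=\Lambda$. Split each vertex into two copies, and share its edges between them so that the sum at each copy is at most $1$. The support of $x$ now consists of isolated edges of value $1$, and of paths and cycles of edges of value $\frac12$.

These cycles correspond to edge-disjoint closed trails of $\Gamma$, so there are at most $\kappa(\Gamma)$ of them. Delete one edge from each. Now keep the edges of value $1$ and the heavier of the two alternating matchings in each path. This gives a subgraph of $\Gamma$ with maximum degree at most $2$ and weight at least $\Lambda-(P+1)\kappa(\Gamma)$. Deleting an edge from each of its cycles leaves a spanning linear forest $J$ of weight at least $\Lambda-2(P+1)\kappa(\Gamma)$. Since this weight equals $e_i(J)+P(|V|-p(J))$, the lemma follows.
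\end{proof}

\subsection{A structural proposition}
For $X,Y\subset V$, write
$$\Phi(X,Y)=|V|-|X|-|Y|+\tfrac12e_\Gamma(X,Y).$$
For $A\subset U\subset V$, write $\rho(A,U)=|U\setminus A|+\frac12e_\Gamma(A,U)$. Then
\begin{equation}\label{eq:rho}
\Phi(A,U)=|V|-2|U|+\rho(A,U)\qquad\text{and}\qquad\ell(\Gamma[U])\le\rho(A,U),
\end{equation}
where the inequality follows by summing the degrees of a linear forest in $\Gamma[U]$.

\begin{proposition}\label{prop:structure}
Let $s\ge0$ and $t\ge1$, and suppose that $\Phi(X,Y)\ge s$ whenever $|X|,|Y|\ge t$. Let $P\ge1$ be an integer, let $T\ge0$, and let $z_1,\dots,z_r\ge-P$ be potentials with $\cost_i(z_i)\le T$ for all $i$. Put $\Delta=(rP+2^r+4)t$. Then one of the following holds:
\begin{itemize}
\item[$(i)$] $rT\ge|V|+s-\Delta$;
\item[$(ii)$] there are $A\subset U\subset V$ with $2|U|\le(r-1)T$ and $\Phi(A,U)\le T+\Delta$.
\end{itemize}
\end{proposition}

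\begin{proof}
Every $f\colon V\to\Z$ satisfies
$$\sum_vf(v)+\frac12\sum_{uv\in E(\Gamma)}\big(-f(u)-f(v)\big)_+=\sum_{j\ge1}\Phi\big(\{f\le-j\},\{f<j\}\big).$$
Indeed, $\sum_vf(v)=\sum_{j\ge1}\big(|\{f\ge j\}|-|\{f\le-j\}|\big)$. Also $(-f(u)-f(v))_+$ counts the integers $j$ with $f(v)<j\le-f(u)$. Those with $j\ge1$ correspond to the pair $(u,v)$ in term $j$ on the right, and those with $j\le0$ to the pair $(v,u)$ in term $1-j$.

Our hypothesis implies that $\Phi(X,Y)\ge-t$ for all $X,Y$, and clearly $\Phi(\emptyset,Y)\ge0$. So if $f\ge-K$ for a positive integer $K$, then
\begin{equation}\label{eq:layer}
\sum_vf(v)+\frac12\sum_{uv\in E(\Gamma)}\big(-f(u)-f(v)\big)_+\ge\Phi\big(\{f<0\},\{f\le0\}\big)-Kt.
\end{equation}

Assume that $(i)$ fails. Write $z=(z_1,\dots,z_r)$ and $w=z_1+\dots+z_r$, and let $g(e)$ be the total contribution of the edge $e$ to the $r$ costs. Then
$$rT\ge\sum_vw(v)+\sum_eg(e)\qquad\text{and}\qquad g(uv)\ge\tfrac12\big(2-w(u)-w(v)\big)_+.$$
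If $|\{w\le0\}|\ge t$, then \eqref{eq:layer} with $f=w-1$ and $K=rP+1$ gives $(i)$. Hence $|\{w\le0\}|<t$, and the set $W=\{w=1\}$ satisfies
\begin{equation}\label{eq:budget}
|V\setminus W|+\sum_eg(e)\le rT-|V|+(rP+2)t.
\end{equation}

Partition $W$ into classes according to the value of $z$ modulo $2$, and let $\be_1,\dots,\be_r$ be the standard basis of $\Z^r$. If an edge $uv$ joins different classes, then $2\be_{\chi(uv)}-z(u)-z(v)$ is a non-zero integer vector with coordinate sum zero. It has a positive coordinate, so $g(uv)\ge\frac12$. If two classes had size at least $t$, and $X$ were one of them, then the left side of \eqref{eq:budget} would be at least $\Phi(X,W\setminus X)\ge s$, giving $(i)$.

Thus one class contains all but at most $2^rt$ vertices of $W$. As $w=1$ on $W$, some coordinate is odd throughout this class, and we may assume that it is $z_r$. Set
$$A=\{z_r<0\}\qquad\text{and}\qquad U=\{z_r\le0\}.$$
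By \eqref{eq:layer} we have $\Phi(A,U)\le\cost_r(z_r)+Pt\le T+\Delta$. This proves $(ii)$ unless $2|U|>(r-1)T$.

In that case, note that $U\setminus A$ misses the large class, so $|U\setminus A|\le|V\setminus W|+2^rt$. Moreover, the edge terms of $\cost_r(z_r)$ alone show that $\sum_eg(e)\ge\frac12e_\Gamma(A,U)$. By \eqref{eq:budget},
$$\rho(A,U)\le rT-|V|+\Delta-2.$$
Choose $U'\subset U$ of size $\lfloor(r-1)T/2\rfloor$, and put $A'=A\cap U'$. Since $\rho(A',U')\le\rho(A,U)$, it follows from \eqref{eq:rho} that
$$\Phi(A',U')\le|V|-(r-1)T+2+\rho(A,U)\le T+\Delta,$$
so $(ii)$ holds for $A'$ and $U'$.
\end{proof}

\subsection{An absorbing cycle}
Like the authors of~\cite{CCY}, we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our absorber takes in whole paths, and it exists for every $c>0$. An edge \emph{links} two vertices $u,v$, possibly equal, if its ends can be labelled $x,y$ so that $ux,vy\in E(G_\alpha)$.

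\begin{lemma}\label{lem:absorber}
For all $\alpha,c,\zeta>0$ there is $\gamma>0$ such that the following holds with high probability when $m=(c+o(1))n$. The graph $G_\alpha\cup G(n,m)$ has a cycle $C$ on at most $\zeta n$ vertices such that every linear forest whose vertex set is the complement of $V(C)$, and which has at most $\gamma n$ paths, extends to a Hamilton cycle.
\end{lemma}

\begin{proof}
Let $\theta_1=\min\{\alpha/5,c/2,\zeta\}$, $\theta_2=\alpha^2\theta_1/16$ and $\gamma=\alpha^2\theta_2/8$. Reveal the random edges in random order. For $j=1,2$, let $D_j$ consist of those among the first $\lfloor\theta_jn\rfloor$ edges that are disjoint from all earlier edges. Then $D_2\subset D_1$ are matchings.

Fix $u,v$. During the first $\theta_1n$ steps, each of them has at least $3\alpha n/5$ untouched neighbours in $G_\alpha$. So at each step the new edge lies in $D_1$ and links $u,v$ with conditional probability at least $\alpha^2/4$. By Chernoff's inequality and a union bound, with high probability every pair is linked by at least $\alpha^2\theta_1n/8=2\theta_2n$ edges of $D_1$, and by at least $\gamma n$ edges of $D_2$.

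List the edges of $D_2$ cyclically as $a_1b_1,a_2b_2,\dots$. Greedily join each $b_i$ to $a_{i+1}$ by a path of length three whose middle edge is an unused edge of $D_1\setminus D_2$. This gives a cycle $C\supset D_2$ on at most $4\theta_2n\le\zeta n$ vertices. Given at most $\gamma n$ paths as in the statement, choose for each a different edge of $D_2$ linking its ends, and insert the path in place of that edge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
It remains to prove \eqref{eq:general}. Denote the minimum there by $T^*$, so that $n/r\le T^*\le n$. Fix $0<\zeta<\min\{\sigma/2,1/(10r)\}$, take $\gamma$ from Lemma~\ref{lem:absorber}, and set
$$P=\lceil1/\gamma\rceil\qquad\text{and}\qquad\eta=\zeta/(rP+2^r+4)\le\zeta/10.$$
For each vertex $v$, fix a set $I_v$ of $\lfloor\beta n\rfloor$ vertices containing all vertices not adjacent to $v$ in $G_\alpha$. Let $R\sim G(n,m)$. Independently, form $G'$ by keeping each edge of $G_\alpha$ with probability $50/(\eta^2n)$. With high probability the following hold.
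\begin{itemize}
\item[(a)] $G_\alpha\cup R$ contains a cycle $C$ as in Lemma~\ref{lem:absorber}.
\item[(b)] Parts $(i)$ and $(ii)$ of Lemma~\ref{lem:random} hold for all pairs $I_v,I_u$.
\item[(c)] $\kappa(G'\cup R)=o(n)$.
\item[(d)] $e_{G'}(X,Y)>6n$ whenever $e_{G_\alpha}(X,Y)\ge\eta^2n^2$.
\end{itemize}
Here (c) holds because $G'\cup R$ has $O(n)$ edges, and its expected number of cycles of each fixed length is bounded. For (d), the expected number of distinct edges of $G'$ between such $X$ and $Y$ is at least $25n$, so the failure probability is at most $4^ne^{-25n/8}$.

Assume (a)--(d), and fix any $r$-colouring of $G_\alpha\cup R$. We work in $\Gamma=(G'\cup R)-V(C)$, whose vertex set $V$ has size at least $(1-\zeta)n$.

Suppose that $X,Y\subset V$ have size at least $\eta n$ and that $\Phi(X,Y)\le2n$. Then $e_\Gamma(X,Y)\le6n$, so $e_{G_\alpha}(X,Y)<\eta^2n^2$ by (d). By averaging, there are $v\in Y$ and $u\in X$ with
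\begin{equation}\label{eq:container}
|X\setminus I_v|\le\eta n\qquad\text{and}\qquad|Y\setminus I_u|\le\eta n.
\end{equation}
Applying (b) to $X\cap I_v$ and $Y\cap I_u$ gives
$$\Phi(X,Y)\ge\sigma n-\zeta n-2\eta n-o(n)\ge(\sigma-2\zeta)n.$$
This bound is trivial when $\Phi(X,Y)>2n$. So the hypothesis of Proposition~\ref{prop:structure} holds with $s=(\sigma-2\zeta)n$ and $t=\eta n$, for which $\Delta=\zeta n$.

For each colour $i$, take $J_i$ and $z_i$ from Lemma~\ref{lem:duality}. Let $T$ be the maximum of $0$ and the numbers $\cost_i(z_i)$. We claim that
\begin{equation}\label{eq:T}
T\ge T^*-4\zeta n.
\end{equation}
We may assume that $T\le n$. In case $(i)$ of the proposition, $rT\ge(1+\sigma-4\zeta)n$, which implies \eqref{eq:T}. So let $A\subset U$ be as in case $(ii)$. If $|A|<\eta n$, then
$$T+\zeta n\ge\Phi(A,U)\ge(1-\zeta-\eta)n-(r-1)T/2,$$
and hence $T\ge2n/(r+1)-2\zeta n$. If $|A|\ge\eta n$, then \eqref{eq:container} gives a vertex $u$ with $|U\setminus I_u|\le\eta n$. The set $U'=U\cap I_u$ satisfies $2|U'|\le(r-1)T$ and, by \eqref{eq:rho},
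$$n-2|U'|+\ell(R[U'])\le\Phi(A,U)+\zeta n+2\eta n\le T+3\zeta n.$$
Thus $T+3\zeta n\ge\mu(R[I_u])=\E\,\mu(F)+o(n)$, by (b). This proves \eqref{eq:T}.

In particular $T>0$, so $T=\cost_i(z_i)$ for some $i$. By Lemma~\ref{lem:duality} and (c),
$$e_i(J_i)-P\cdot p(J_i)\ge T^*-5\zeta n>0.$$
Hence $p(J_i)\le n/P\le\gamma n$, and by (a) the forest $J_i$ extends to a Hamilton cycle. This cycle has at least $T^*-5\zeta n$ edges of colour $i$. Since $\zeta$ can be arbitrarily small, the theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor:threshold}}
By Lemma~\ref{lem:functions}, we have $\sigma>0$ if $c>c_H$ and $\sigma<0$ if $c<c_H$. So $(i)$ follows from Theorem~\ref{thm:general}.

With high probability the independence number of $F$ is $\beta\iota(d)n+o(n)$. If $c<c_I$, then $S_\alpha\cup G(n,m)$ therefore has an independent set of size $\lceil(r-1)n/2r\rceil$, and Lemma~\ref{lem:upper1} gives $h_r\le4$. If $c<c_H$, then this graph has no Hamilton cycle at all.

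Finally, let $c>\max\{c_H,c_I\}$. The last two terms in \eqref{eq:general} are $n/r+\Omega(n)$. Write $\mu(F)=n/r+y$, where $y\ge0$, and let $U$ attain $\mu(F)$. Then $|U|\ge(r-1)n/2r-y/2$ and $\ell(F[U])\le ry$. Removing the vertices of a maximal matching from $U$ leaves an independent set of size at least $(r-1)n/2r-(2r+1)y$. As $c>c_I$, this forces $y=\Omega(n)$ with high probability. So the first term is $n/r+\Omega(n)$ too.\qed

\section{Colour bias near the critical degree}\label{sec:near}

An error of $o(n)$ is too large when $m=o(n)$, so in this section we argue exactly. We first prove Theorem~\ref{thm:formula}, then evaluate $\mu$ in the critical window, and finally deduce Theorem~\ref{thm:critical}. We use the following result from~\cite{P}.

\begin{lemma}[P\'osa]\label{lem:posa}
Let $J$ be a linear forest in a graph $\Gamma$ on $n\ge3$ vertices. If $\delta(\Gamma)\ge(n+e(J))/2$, then some Hamilton cycle of $\Gamma$ contains $J$.
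\end{lemma}

\subsection{Proof of Theorem~\ref{thm:formula}}
Moving a vertex between two triangles is a device of~\cite{BCJP,CCY}, and our first step, the removal of unbalanced bowties, follows Chen, Rong and Xu~\cite{CRX}. The new point is that the removed vertices can be put back with no loss.

By Lemma~\ref{lem:upper1}, we need only show that $\mu(\Gamma)\le T:=M_r(\Gamma)$. Put $\eta=\varepsilon/(20r^3)$, and fix a colouring $\chi$ in which no Hamilton cycle has more than $T$ edges of one colour. Every colour then appears between $n/r-(r-1)\eta n$ and $n/r+\eta n$ times on every Hamilton cycle. By Lemma~\ref{lem:posa}, every linear forest with at most $\varepsilon n$ edges extends to a Hamilton cycle.

For a triangle $vxy$, let
$$z(v;xy)=\be_{\chi(vx)}+\be_{\chi(vy)}-\be_{\chi(xy)}\in\Z^r.$$
This is the change in the colour counts when $v$ is inserted into the edge $xy$. A \emph{bowtie} is a pair of triangles $vxy$, $vx'y'$ sharing only $v$. It is \emph{unbalanced} if $z(v;xy)\ne z(v;x'y')$.

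Let $q=\lfloor r\eta n\rfloor+1$, and suppose that there are $rq$ vertex-disjoint unbalanced bowties. After relabelling, $q$ of them satisfy $z_i(v;xy)>z_i(v;x'y')$ for the same $i$. Take a Hamilton cycle through their paths $xvy$ and their edges $x'y'$. Moving each centre $v$ into $x'y'$ lowers the count of colour $i$ by at least $q>r\eta n$, a contradiction. So there is a set $Z$ with
$$|Z|\le5rq\le\varepsilon n/2r$$
such that $\Gamma_0=\Gamma-Z$ has no unbalanced bowtie.

Any two vertices of $\Gamma_0$ have at least $\varepsilon n$ common neighbours in $\Gamma_0$. Hence $\Gamma_0$ is connected, each of its edges lies in a triangle, and for any two edges in a neighbourhood there is a third disjoint from both. It follows that within $\Gamma_0$ the vector $z(v;xy)=z(v)$ depends only on $v$, and that
\begin{equation}\label{eq:potential}
z(u)+z(v)=2\be_{\chi(uv)}\qquad\text{for all }uv\in E(\Gamma_0).
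\end{equation}
All the vectors $z(v)$ are therefore congruent modulo $2$. Each has coordinate sum $1$, so some coordinate, say $z_r$, is always odd. Since $-1\le z_r\le2$, the sets $A=\{z_r=-1\}$ and $B=\{z_r=1\}$ partition $V(\Gamma_0)$. By \eqref{eq:potential}, the set $A$ is independent, every edge inside $B$ has colour $r$, and no edge between $A$ and $B$ has colour $r$.

As $A$ is independent, $|A|\le(1/2-\varepsilon)n$. So every $v\in Z$ has at least $\varepsilon n$ neighbours in $B$, and sends at least $\varepsilon n/r\ge2|Z|$ edges of one colour there. We can thus choose vertex-disjoint monochromatic paths $P_v$ of length two, for $v\in Z$, with centre $v$ and both ends in $B$. Set
$$U=A\cup\{v\in Z:P_v\text{ does not have colour }r\}.$$

First take a Hamilton cycle containing every $P_v$. On it, each vertex of $U$ is joined to $B$ by two edges, neither of colour $r$. Hence $2|U|\le(r-1)T$.

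Next let $J$ be a largest linear forest in $\Gamma[U]$. Each of its edges meets $Z\cap U$, so $J$ and the paths $P_v$ with $v\in Z\setminus U$ form a linear forest with at most $2|Z|$ edges. Extend it to a Hamilton cycle $H$. An edge of $H$ disjoint from $U$ lies inside $B$ or on one of these paths $P_v$, and so has colour $r$. Therefore
$$T\ge n-2|U|+e(H[U])\ge n-2|U|+\ell(\Gamma[U]).$$
The two inequalities show that $\mu(\Gamma)\le T$.\qed

\subsection{Proof of Theorem~\ref{thm:window}}
Only the lower bound remains. Put $\beta=(r-1)/2r$, $N=\beta n+k$ and $s=m+|k|$, and let $R\sim G(n,m)$. For each vertex $v$, fix a set $I_v$ of $N$ vertices containing all vertices not adjacent to $v$ in $G$. Call $v$ \emph{good} if $R[I_v]$ has a matching with at least $L-\varepsilon_nm$ edges, where $\varepsilon_n\to0$ sufficiently slowly. By \eqref{eq:sparse} and Markov's inequality, with high probability all but $o(n)$ vertices are good. Assume this.

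Let $\Gamma=G\cup R$ and $h=h_r(\Gamma)$. Then $h\ge0$, since $\Gamma$ is Hamiltonian, and we may assume that $h\le2s$. Theorem~\ref{thm:formula} gives a set $U$, of size $\beta n+x$ say, such that
\begin{equation}\label{eq:U}
2x\le(r-1)h\qquad\text{and}\qquad\ell(\Gamma[U])-2x\le h.
\end{equation}
In particular $|x|$ and $\ell(\Gamma[U])$ are $O(s)$. Let $Q$ be the vertex set of a maximal matching in $\Gamma[U]$. Then $|Q|=O(s)$, and $A=U\setminus Q$ is an independent set of size $\beta n+o(n)$.

Let $Q_1$ consist of the vertices of $Q$ with at least $\sqrt{sn}$ neighbours in $A$. There are $O(s\sqrt{sn})=o(sn)$ edges between $Q\setminus Q_1$ and $A$, so some good vertex $v\in A$ has only $o(s)$ neighbours in $U\setminus Q_1$. Set
$$U_0=(U\setminus Q_1)\cap I_v,\qquad a=N-|U_0|\ge0,\qquad q=|Q_1|.$$
Since $|U_0|\ge|U|-q-o(s)$, we have $q-a\ge x-k-o(s)$.

As $v$ is good, $R[U_0]$ has a matching with at least $L-a-o(m)$ edges, and of course at most $m$. Since $\sqrt{sn}\gg s$, we can add to it $q$ vertex-disjoint paths of length two, with centres in $Q_1$ and ends in $A$, that avoid the matching. Thus $\ell(\Gamma[U])\ge L+2q-a-o(m)$. Now $2q-a$ is at least both $q-a$ and $2(q-a)$, so \eqref{eq:U} gives
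$$h\ge L-k-x-o(s)\qquad\text{and}\qquad h\ge L-2k-o(s).$$
Substituting $x\le(r-1)h/2$ in the first inequality yields $h\ge2(L-k)/(r+1)-o(s)$, as required.\qed

\subsection{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}
By passing to subsequences, we may assume that $m/n\to c\in[0,\infty]$. If $c=0$, then $L=(1+o(1))\beta^2m$ is the smallest of the three terms, and the result is Theorem~\ref{thm:window} with $-1<k\le0$.

Suppose that $0<c<\infty$, and let $F$ be as in Theorem~\ref{thm:general}, with $N=\lfloor\beta n\rfloor$ vertices. Adding a vertex to $U$ raises $\ell(F[U])$ by at most $2$, so $n-2|U|+\ell(F[U])$ is smallest when $U=V(F)$. For any $\alpha\ge(r+1)/2r$ we have $2N/(r-1)\le n/r\le n-2N$, and hence
\begin{equation}\label{eq:muF}
\mu(F)=n-2N+\ell(F).
\end{equation}
By Lemma~\ref{lem:random}, $\E\,\mu(F)=\sigma n+o(n)$. For $\alpha=(r+1)/2r$ we have $\sigma n=n/r+L+o(n)$, so subtracting $n/r$ from \eqref{eq:general} gives the stated bound. If $m\le3n$ then $d<3<d_0$, and if $r\le4$ then $\alpha\ge(r-1)/(r+1)$. In both cases equality holds for $S_\alpha$.

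Finally, if $c=\infty$, then $L=(1+o(1))\beta n$. The lower bound follows from the previous case, since adding edges cannot decrease $h_r$. For $r\le4$, the upper bound follows from Lemmas~\ref{lem:upper1} and~\ref{lem:upper2}, together with \eqref{eq:muF} and $\ell(F)\le N$.\qed

\appendix
\section{Auxiliary lemmas on sparse random graphs}

Let $\nu_2(F)$ be the largest number of edges in a subgraph of $F$ with maximum degree at most $2$. Clearly $\nu_2(F)-\kappa(F)\le\ell(F)\le\nu_2(F)$. We use the following special case of the formula for $b$-matchings in~\cite{S} (Theorem~1 of the arXiv version).

\begin{theorem}[Salez]\label{thm:salez}
If graphs $F_n$ with $e(F_n)=O(v(F_n))$ converge locally to the Galton--Watson tree with Poisson$(d)$ offspring, then $\nu_2(F_n)/v(F_n)\to\lambda(d)$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:random}$(i)$ and $(ii)$]
Let $B$ be the bipartite graph on disjoint copies of $I$ and $I'$ in which $x\in I$ is joined to $y\in I'$ when $xy\in E(R)$. Explore $R[I]$ or $B$ to a bounded depth from two random roots. With high probability no vertex of $R$ is reached twice, and the offspring numbers are asymptotically independent Poisson$(d)$ variables, whatever the size of $I\cap I'$. So both graphs converge locally in probability to the tree of Theorem~\ref{thm:salez}. Also $\E\,\kappa(R)=o(n)$, since $R$ has $O(n)$ edges and a bounded expected number of cycles of each fixed length. Therefore, uniformly in $I$ and $I'$,
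$$\E\,\ell(R[I])=\lambda(d)N+o(n)\qquad\text{and}\qquad\E\,\nu_2(B)=2\lambda(d)N+o(n).$$

Each of $\ell(R[I])$, $\mu(R[I])$ and $\nu_2(B)$ changes by at most $2$ when an edge of $R$ is added or removed. By Azuma's inequality, exposing the $m$ edges in turn, each is within $n^{2/3}$ of its mean with probability $1-e^{-\Omega(n^{1/3})}$. This proves $(i)$. For $(ii)$, note that all $X\subset I$ and $Y\subset I'$ satisfy
$$\nu_2(B)\le2(N-|X|)+2(N-|Y|)+e_R(X,Y),$$
and that $n-2N+\lambda(d)N=\sigma n+o(n)$.
\end{proof}

The last assertion of Lemma~\ref{lem:random} uses a version of Karp--Sipser leaf removal~\cite{KS}, which we analyse by message passing in the spirit of~\cite{S}.

\begin{proof}[Proof of the last assertion of Lemma~\ref{lem:random}]
Let $F=R[I]$. For capacities $b\colon V(F)\to\{0,1,2\}$, let $\nu(F,b)$ be the largest size of a subgraph with degrees bounded by $b$, and let $\tau(F,b)=\min_Q\big(\sum_{v\in Q}b(v)+e(F-Q)\big)$. Starting from $b\equiv2$, apply the following steps to edges $uv$ for as long as possible.
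\begin{itemize}
\item[(1)] If $b(v)=0$, delete $uv$.
\item[(2)] If $b(u)\ge1$ and $\deg(v)\le b(v)$, delete $uv$ and lower $b(u)$ and $b(v)$ by one.
\end{itemize}
Step (1) changes neither $\nu$ nor $\tau$. Step (2) lowers $\nu$ by at least one. It lowers $\tau$ by at most one, because afterwards some optimal $Q$ avoids $v$. So the final graph $F^*$ satisfies $\tau(F)-\nu_2(F)\le e(F^*)$, and it suffices to show that $e(F^*)=o(n)$ with high probability.

For a $\{0,1\}$-valued function $\xi$ on the ordered edges, define $\cT\xi$ by
$$(\cT\xi)(v,u)=\one\Big[\sum_{w\sim v,\ w\ne u}\xi(w,v)<b(v)\Big].$$
Every non-isolated vertex of $F^*$ has $1\le b(v)<\deg(v)$. So on $F^*$ the map $\cT$ interchanges the constant functions $\mathbf0$ and $\one$.

A pair of functions interchanged by $\cT$ extends to such a pair when a step is undone. Indeed, give both functions the value $0$ on $(v,u)$ for step (1), or the value $1$ for step (2), and define their values on $(u,v)$ by the rule. The values leaving $v$ do not depend on those entering $v$, and the rule for the other values leaving $u$ is unaffected.

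We obtain functions $\xi,\xi'$ on $F$, with $b\equiv2$, that are fixed by $\cT^2$ and differ on every edge of $F^*$. As $\cT^2$ is monotone, both lie between $\cT^{2j}\mathbf0$ and $\cT^{2j}\one$ for all $j$. Now $\varphi(s)$ is the probability that a Poisson$(ds)$ variable is less than $2$. Writing $g=\varphi\circ\varphi$, local convergence therefore gives, for each fixed $j$ and with high probability,
$$2e(F^*)\le dN\big(g^{j}(1)-g^{j}(0)\big)+o(n),$$
where $g^j$ is the $j$th iterate. Since $g$ is increasing, it remains to show that $g$ has only one fixed point in $[0,1]$.

Let $s^*$ be the fixed point of the decreasing map $\varphi$, and let $x=ds^*$. Then $d=xe^x/(1+x)$, so $d\le d_0$ gives $x\le x_0$, and $|\varphi'(s^*)|=x^2/(1+x)\le1$. If $g$ had another fixed point, it would have one on each side of $s^*$. Then $g'$ would take the value $1$ on each side of $s^*$, while $g'(s^*)\le1$. So $g'$ would have a positive local minimum in $(0,1)$, at which the Schwarzian derivative $g'''/g'-\frac32(g''/g')^2$ is non-negative. But the Schwarzian derivative of $\varphi$ is $-s^{-2}-\frac12(s^{-1}-d)^2<0$, and negativity is preserved under composition. This contradiction completes the proof.
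\end{proof}

\begin{lemma}\label{lem:functions}
On $[0,\infty)$, the function $\lambda$ is continuous and strictly increasing from $0$ to $1$, with $\lambda(d)\sim d/2$ as $d\to0$. The function $\iota$ is continuous and strictly decreasing from $1$ to $0$.
\end{lemma}

\begin{proof}
Both functions are Lipschitz, since one edge changes $\ell$ and the independence number by at most one. For $d>0$, with high probability $G(N,d/N)$ has linearly many isolated vertices and $(d/2+o(1))N$ edges, of which $(de^{-2d}/2+o(1))N$ are isolated. This gives $\lambda(d)\sim d/2$.

Raising $d$ by sprinkling creates a matching of linear size among the isolated vertices, so $\lambda$ is strictly increasing. Lowering $d$ by random deletion destroys linearly many isolated edges, each of which raises the independence number by one, so $\iota$ is strictly decreasing. Finally, as $d\to\infty$, we have $\iota(d)\to0$ by the first moment method, and $\lambda(d)\to1$ because the longest path covers a proportion of the vertices tending to $1$~\cite{AKS}.
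\end{proof}

\end{document}
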